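\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ex}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cR}{{\cal R}}

\title{Uniform Level Density of the H\'enon-Heiles System\\
       Below, At and Above the Barrier Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive a trace formula for the coarse-grained density of resonances of the
H\'enon-Heiles system which holds uniformly across the barrier energy. Its
smooth part, so far known above the barrier only numerically, is a
hypergeometric function. Gutzwiller's sum must be supplemented by an explicit
contribution of the saddles, which like the orbit terms is of order $1/\hbar$.
We prove that the remaining error is $O(|\ln\hbar|)$ as long as the
contributing orbits are non-degenerate. We also determine the stability traces
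of the orbits R$_n$ and L$_n$ of the bifurcation cascade, uniformly in $n$, up
to a fixed energy above the barrier. They obey a power law with an
energy-dependent exponent, which reduces to the known linear `fans' only if
$n$ times the distance from the barrier energy is small.
\end{abstract}

The H\'enon-Heiles (HH) Hamiltonian \cite{hh}
\begin{equation}
H=\frac12\,p^2+V(q),\qquad V=\frac12\,r^2+\alpha W,\qquad
W=x^2y-\frac{y^3}{3}=\frac{r^3}{3}\sin3\phi ,
\label{ham}
\end{equation}
where $q=(x,y)$ has polar coordinates $(r,\phi)$, is a standard model of an
open system with mixed dynamics. Its well is connected to three exit channels
by saddles of energy $E_{bar}=1/6\alpha^2$. We scale $\alpha$ to 1, so that
$\hbar$ stands for $\alpha^2\hbar$, and write $e=E/E_{bar}=6E$ and
$\epsilon=E-E_{bar}$. Each saddle has the instability exponent 1 and the
transverse frequency $\omega=\sqrt3$. For $e>1$ an unstable orbit $\tau$
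librates across it.

Brack, Kaidel, Winkler and Fedotkin \cite{bkwf}, following \cite{kwb}, found
numerically that Gutzwiller's trace formula \cite{gutz} reproduces the
oscillations of the coarse-grained resonance density for $e>1$. They had to
extract the smooth part by numerical averaging, since no Thomas-Fermi density
was available for the open system, and a discrepancy remained near $e=1$.
Semiclassical results for $e<1$ are found in \cite{below}. Trace formulae have
been proved for closed systems at regular \cite{crr} and at critical
\cite{crit} energies, and for the resonances of potentials that vanish at
infinity \cite{res}. They do not cover (\ref{ham}), where a particle reaches
infinity in a finite time. Rigorous work on cubic potentials \cite{cal} has
dealt with the perturbation theory of individual resonances.

In this paper we derive the level density of (\ref{ham}) from the quantum
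problem, including its smooth part and the neighbourhood of $e=1$, with an
error estimate. We then turn to the `HH fans' of \cite{bkwf} and extend the
best result known for them \cite{fmb} beyond the barrier.

The resonances $z_m=E_m-i\Gamma_m/2$ are the eigenvalues of the quantum
Hamiltonian after the rotation $q\to\ex^{i\theta}q$, $0<\theta<\pi/5$, counted
with algebraic multiplicity. We show below that they do not depend on $\theta$
and that $\sum|1+z_m|^{-2}<\infty$. We define the level density by
\begin{equation}
\Delta g(E)=-\frac1\pi\,\im G(E+i0),\qquad
G(z)=\sum_m\left[\frac1{z-z_m}+\frac1{1+z_m}\right].
\label{dos}
\end{equation}
This is the sum of Lorentzians used in \cite{bkwf}, taken over all resonances,
with a constant subtracted from each term to ensure convergence. Let $w(t)$ be
a smooth, real and even function with $w(0)=1$ which vanishes for
$|t|\ge T_{max}$. The {\it coarse-grained} density is the convolution
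\begin{equation}
\Delta g_w=\rho*\Delta g,\qquad
\rho(E)=\frac1{2\pi\hbar}\int w(t)\,\ex^{iEt/\hbar}\,\dd t .
\end{equation}
An example for $w$ is the Gaussian $\exp[-(\gamma t/2\hbar)^2]$ of \cite{bkwf},
at fixed $\gamma/\hbar$, cut off smoothly beyond the longest orbit retained.

Our main result is the following. {\it Let $\cal I$ be a compact interval of
positive energies, which may contain $E_{bar}$. Assume that on $\cal I$ all
periodic orbits with $T_{po}\le T_{max}$, repetitions included, have
$\Tr{\rm M}_{po}\ne2$. Then for $\hbar\to0$, uniformly in $E\in\cal I$,}
\begin{equation}
\Delta g_w(E)=C+\widetilde g(E)+\delta g_{scl}(E)
+\frac3\hbar\,D\!\left(\frac{E-E_{bar}}\hbar\right)+O(|\ln\hbar|),
\label{main}
\end{equation}
{\it where $C$ depends on $\hbar$ but not on $E$.} The constant $C$ reflects
the subtraction in (\ref{dos}). The {\it smooth part} is
\begin{equation}
\widetilde g(E)=\frac{2E}{\hbar^2}\,\re{}_2F_1\!\left(\tfrac13,\tfrac23;2;e\right),
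\label{smooth}
\end{equation}
and the periodic orbit sum is
\begin{equation}
\delta g_{scl}(E)=\frac1{\pi\hbar}\sum_{po}
\frac{T_{po}\,w(T_{po})}{r_{po}\sqrt{|\Tr{\rm M}_{po}-2|}}
\cos\left(\frac{S_{po}}\hbar-\frac\pi2\,\sigma_{po}\right).
\label{gutz}
\end{equation}
Here $T_{po}$, $S_{po}$, $r_{po}$, $\sigma_{po}$ and ${\rm M}_{po}$ denote
period, action, repetition number, Maslov index and stability matrix. The
$\tau$ orbits are included for $e>1$. The {\it saddle term} is given, with
$t_k=2\pi k/\omega$, by
\begin{align}
D(X)={}&\frac1\pi\,{\rm P}\!\!\int_0^\infty
\left[\frac{w(t)}{4\sin(\omega t/2)\sinh(t/2)}-\frac1{\omega t^2}\right]
\sin(Xt)\,\dd t\nonumber\\
&-\frac{{\rm sgn}X}{2\omega}\sum_{k\ge1}(-1)^k\,w(t_k)\,
\frac{\cos(Xt_k)}{\sinh(t_k/2)},
\label{D}
\end{align}
where P is the principal value at the $t_k$ and ${\rm sgn}\,0=-1$.

The idea of the proof is to split the trace of the resolvent into an outer
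part, evaluated on rotated coordinates, and an inner part, governed by the real
classical motion. We proceed in five steps. We use the standard Weyl calculus
\cite{zw}, with hats denoting operators, and $c$ stands for positive constants.

(i) We first construct the resonances by analytic distortion \cite{hun}. Let
$\sigma(r)$ be smooth, and constant for small and for large $r$. The
substitution $q\to\ex^{\sigma(r)}q$, with the square root of its Jacobian
included in the wave function, gives
\begin{equation}
\hat H_\sigma=-\frac{\hbar^2}2\,\nabla\!\cdot{\sf g}\nabla
+V(\ex^\sigma q)+\hbar^2U_\sigma(q).
\end{equation}
The matrix $\sf g$ has the radial entry $\ex^{-2\sigma}(1+r\sigma')^{-2}$ and
the tangential entry $\ex^{-2\sigma}$. The smooth function $U_\sigma$ vanishes
where $\sigma$ is locally constant. We admit constants with
$0<\im\sigma<\pi/5$, and functions with $|\sigma|+|r\sigma'|<1/10$ which equal
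$i\theta$, $\theta>0$, for large $r$. The domain consists of all $\psi\in L^2$
with $\Delta\psi$ and $(r^2+|W|)\psi$ in $L^2$.

Put $\mu=1+p^2+r^2+|W|$. The classical symbol $H_\sigma$ and all its
derivatives are $O(\mu)$. The function $\mu^{-2}$ is integrable over phase
space, since its $p$ integral has the angular average $O(r^{-3}\ln r)$. Where
$\sigma=i\theta$, we have
\begin{equation}
-\im[\ex^{-3i\theta}(H_\sigma-z)]=\tfrac12p^2\sin5\theta
+\tfrac12r^2\sin\theta+\im(\ex^{-3i\theta}z).
\label{key}
\end{equation}
For $z=-Y$ with $Y>0$ this controls $p^2+r^2+Y$, and the real part then
controls $|W|$. In the remaining bounded region of $q$, $\re\sf g$ is positive.
Hence $|H_\sigma+Y|\ge c(\mu+Y)$ for large $Y$.

Since $\partial_pH_\sigma=O(\mu^{1/2})$, the quantization of $1/(H_\sigma+Y)$
is a right inverse of $\hat H_\sigma+Y$ up to an error of norm $O(Y^{-1/2})$,
for all $\hbar\le1$. The same holds for the formal adjoint. For a fixed large
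$Y$, the inverse $(\hat H_\sigma+Y)^{-1}$ therefore exists and has
Hilbert-Schmidt norm $O(\hbar^{-1})$, so that the spectrum is discrete.

Now take $\sigma=i\theta+sf(r)$, with $f$ real and either constant or of
compact support. For small real $s$ the operators are unitarily equivalent. The
regularized Fredholm determinant of $(\hat H_\sigma+Y)^{-1}$ is analytic in $s$
and therefore constant. Thus all these operators have the same eigenvalues
$z_m$, whatever $\theta$. Taking the expectation value of (\ref{key}) in an
eigenstate gives $\im(\ex^{-3i\theta}z_m)<0$ for every $\theta\in(0,\pi/5)$,
that is, $-2\pi/5\le\arg z_m\le0$. Weyl's inequality and Lidskii's theorem
now yield
\begin{equation}
\sum_m|1+z_m|^{-2}=O(\hbar^{-2}),\qquad G'(z)=-\Tr(z-\hat H_\sigma)^{-2}.
\label{lid}
\end{equation}

(ii) The classical counterpart of this trace is, after integration over $p$,
\begin{equation}
G_{cl}'(z)=\frac{\Phi(z)}{2\pi\hbar^2},\qquad
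\Phi(z)=\int\frac{\ex^{2i\theta}\,\dd^2q}{z-V(\ex^{i\theta}q)},
\end{equation}
continued analytically from $z<0$ to $\im z>0$. We compute its Mellin transform
for $0<\re s<1/3$, where all integrals converge absolutely. The integration
over $Y=-z$ gives $\pi V^{s-1}/\sin\pi s$. The radial integral of $V^{s-1}$ is
$2^{1-s}{\rm B}(2s,1-3s)(\frac23\sin3\phi)^{-2s}$, where B is the beta function
and negative values of $\sin3\phi$ have the argument $-\pi$. The angular
integral of $(\sin3\phi)^{-2s}$ is
$(1+\ex^{2\pi is}){\rm B}(\frac12,\frac12-s)$. The reflection and
multiplication formulae of the gamma function then give
\begin{equation}
-\!\int_0^\infty\! Y^{s-1}\Phi(-Y)\,\dd Y=\frac{2\pi^2}{6^s}(\cot\pi s+i)\,
\frac{\Gamma(s)\Gamma(\frac13-s)\Gamma(\frac23-s)}
{\Gamma(\frac13)\Gamma(\frac23)\Gamma(1-s)}.
\label{mellin}
\end{equation}
The last fraction is the Mellin transform of $F(-Y)$, where
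$F(e)={}_2F_1(\frac13,\frac23;1;e)$.

We invert (\ref{mellin}) for $e=6z<-1$ by summing the residues at
$s=j/3+k$, with $j=1,2$ and $k=0,1,\dots$ For $F$ itself this gives
$F=F_1+F_2$, where $F_j$ is $(-e)^{-j/3}$ times a power series in $1/e$. The
factor $\cot\pi s+i$ adds no poles with $\re s>0$, and on the $j$-th series it
has the constant value $(2/\sqrt3)\,\ex^{-i\pi j/3}+2i$. The hypergeometric
equation of $F$ is invariant under $e\to1-e$, so comparison of the leading
powers gives $F_j(1-e)=\ex^{-i\pi j/3}F_j(e)$ for $\im e>0$. Therefore
\begin{equation}
\Phi(z)=-4\pi^2\left[F(1-e)/\sqrt3+iF(e)\right].
\end{equation}
For $e>0$ the first term is real, and
$-\im G_{cl}'/\pi=2\,\re F(e)/\hbar^2$. This is the derivative of
(\ref{smooth}).

(iii) Next we show that the difference between $G$ and $G_{cl}$ comes from a
bounded region of real space. Choose $r_0$ with $r_0^2>12E$ on $\cal I$ and put
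$l=\ln(r/r_0)$. We use two distortions $\sigma_j=i\vartheta_j$. The angle
$\vartheta_1$ increases strictly from 0 to a small $\theta$ on $0\le l\le1$,
and $\vartheta_2$ does so on $8\le l\le9$; both are constant elsewhere.

Let $\re z$ be near $\cal I$. With $\beta=\arctan(r\vartheta')$, an integration
by parts shows for either distortion that
$-\im\langle\psi|\ex^{-3i\vartheta}(\hat H_\sigma-z)|\psi\rangle$ is the
integral of
\begin{align}
&\tfrac12\hbar^2\left[\sin(5\vartheta+2\beta)\cos^2\!\beta\,|\partial_r\psi|^2
+\sin5\vartheta\,|r^{-1}\partial_\phi\psi|^2\right]
+O(\hbar^2)\,\vartheta'|\partial_r\psi||\psi|\nonumber\\
&\quad+\left[\tfrac12r^2\sin\vartheta-\re z\,\sin3\vartheta
+\im z\,\cos3\vartheta+O(\hbar^2)\right]|\psi|^2 .
\label{form}
\end{align}
As $\beta\ge c\vartheta'$, the mixed term is absorbed by the first one at the
cost of $O(\hbar^2)|\psi|^2$. The first two terms of the second line have a
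non-negative sum by the choice of $r_0$. The resolvents
$\cR_j=(z-\hat H_{\sigma_j})^{-1}$ thus obey, for small $\hbar$ and
$\hbar\le\im z\le1$,
\begin{equation}
\|\cR_j\|\le2/\im z,\qquad \|\cR_j\|_{HS}=O(\hbar^{-2}),
\label{bound}
\end{equation}
where the second bound follows from the first and the resolvent identity.

To pass from one distortion to the other we need an analytic cut-off. Put
$N=T_{max}+10$ and take $\theta^2\le1/N$. We convolve a smooth function of $l$,
which decreases from 1 for $l\le3$ to 0 for $l\ge4$, with the normalized
Gaussian proportional to $\exp(-N|\ln\hbar|\,l^2)$. The result $\Xi(l)$ is
entire, and its derivatives on the real axis are bounded uniformly in $\hbar$.
For $|\im l|\le\theta$ we have $|\Xi|\le\hbar^{-1}$. In this strip $1-\Xi$ is
$O(\hbar^{N-1})$ for $\re l\le2$, and so is $\Xi$ for $\re l\ge5$.

The analyticity argument of step (i) applies also to
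$\Tr[\Xi(l+\sigma)(z-\hat H_\sigma)^{-2}]$. It shows that this trace is the same
for $\sigma=\sigma_1$, $i\theta$ and $\sigma_2$. With $\Xi_j=\Xi(l+\sigma_j)$
we obtain the exact identity
\begin{equation}
G'(z)=-\Tr[(1-\Xi_1)\cR_1^2]-\Tr[\Xi_2\cR_2^2].
\label{split}
\end{equation}
By Cauchy's theorem in the radial variable, $G'_{cl}$ splits in the same way;
the denominator $z-V$ has no zero in between, by (\ref{key}). At the cost of
$O(\hbar^{N-5})$ we restrict the first trace to $l\ge2$. At the same cost we
replace $\Xi_2$ by a real function $\Xi_{in}$ with uniformly bounded
derivatives, equal to 1 for $l\le1$ and to 0 for $l\ge6$.

For $l\ge1$, (\ref{key}) gives $|z-H_{\sigma_1}|\ge c\mu$ for all $z$ in a
fixed complex neighbourhood of $\cal I$. The elliptic parametrix and
(\ref{bound}) then give for the restricted first term of (\ref{split})
\begin{equation}
\hbar^{-2}Q_0(z)+Q_1(z)+\hbar^2Q_2(z)+O(\hbar^\infty).
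\label{outer}
\end{equation}
The $Q_j$ depend on $\hbar$. They are analytic in that neighbourhood and are
$O(\hbar^{-1})$ there. The term with $Q_0$ is the corresponding part of
$G'_{cl}$.

The function $Q_1$ is in fact $O(1)$ for real $z$. It is the integral of
$1-\Xi_1$ times a combination of $\Delta V/(z-V)^3$ and
$(\nabla V)^2/(z-V)^4$. For $\im z=\hbar$ we move this integral to the contour
$\sigma_2$, on which the derivatives of $\Xi$ are bounded. Wherever $z-V$ is
small on it, $r\partial_rV=3V-r^2/2$ is bounded away from zero. Integrations by
parts in $r$ thus leave only the integrable singularity $\ln(z-V)$, and the
terms from $l=2$ are $O(\hbar^{N-5})$. Hence $Q_1(E+i\hbar)=O(1)$, and
$Q_1'=O(\hbar^{-1})$ carries the bound to the real axis.

In the second term of (\ref{split}) we want to replace $\cR_2$ by the resolvent
$\cR_*$ of a self-adjoint operator. We take $H_*=p^2/2+V_*$ with
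$V_*=V(r_*q/r)$, where $r_*(r)$ is smooth and non-decreasing, equals $r$ for
$l\le9$, and is constant for large $r$. For $r\ge r_0$ and energies near
$\cal I$, its trajectories satisfy
\begin{equation}
\frac{\dd^2}{\dd t^2}\frac{r^2}2
=p^2+\frac{r\,r_*'}{r_*}\left(\frac{r_*^2}2-3V_*\right)\ge0,
\label{convex}
\end{equation}
with a positive lower bound for $l\le9$. Outgoing trajectories therefore never
return. The same computation with $r_*=r$ shows that all periodic orbits of $H$
with these energies lie in $r<r_0$.

We now use a gluing argument of the type given in \cite{dv}. Let
$\frac12\le\im z/(\hbar|\ln\hbar|)\le2$ and $\re z\to E$, and let $f$ be any
family of normalized functions supported in $l\le6$. If $\eta$ is a cut-off
equal to 1 for $l\le7$ and supported in $l<8$, then
\begin{equation}
\cR_2f=\eta\cR_*f+\cR_2u,\qquad u=[\hat H,\eta]\cR_*f .
\end{equation}
Write $\cR_*$ as the time integral of the propagator. The times beyond any
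fixed $t'$ contribute $O(\hbar^{t'/2-1})$, and Egorov's theorem applies to the
others. With ellipticity and (\ref{convex}) it follows that the semiclassical
wave front set ${\rm WF}(u)$ lies in $\{H=E,\ 7\le l<8,\ \dot r>0\}$.

Let $v=(z-\hat H_{\sigma_2}+iU)^{-1}u$, where the smooth function $U(q)\ge0$ is
positive exactly for $l<1$. The bound (\ref{bound}) holds for this resolvent
too. By ellipticity, ${\rm WF}(v)\subset\{H=E,\ 1\le l\le8\}$. The symbol
$\ex^{-3i\vartheta_2}(H_{\sigma_2}-iU-z)$ has a non-positive imaginary part.
By the propagation theorem \cite[Theorem E.47]{dz}, a backward trajectory
starting in ${\rm WF}(v)$ then stays in ${\rm WF}(v)$ until it meets
${\rm WF}(u)$. It cannot stay in $1\le l\le8$ forever, by (\ref{convex}). So
${\rm WF}(v)$ lies on the forward trajectories from ${\rm WF}(u)$, and these
remain in $l\ge7$.

Consequently $Uv=O(\hbar^\infty)$ and $\cR_2u=v+O(\hbar^\infty)$. Thus
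$(\cR_2-\cR_*)f$ is locally $O(\hbar^\infty)$ in $l<7$. So are its derivatives,
since it solves the homogeneous Schr\"odinger equation there. Restricted on
both sides to $l\le6$, the operator $\cR_2-\cR_*$ is therefore
$O(\hbar^\infty)$ in trace norm. By Cauchy's formula the same is true for
$\cR_2^2-\cR_*^2$ at $\im z=\hbar|\ln\hbar|$.

We evaluate the convolution of $G'-G'_{cl}$ with $\rho$ on the line
$\im z=\hbar|\ln\hbar|$. There $\rho(E-z)$ is $O(\hbar^{-1-T_{max}})$ and
decays faster than any power of $|E-\re z|/\hbar$. By (\ref{lid}), $G'$ is
polynomially bounded in $|z|$ and $1/\hbar$, so only $\re z$ near $\cal I$
matters. The errors $O(\hbar^{N-5})$ are negligible and $Q_0$ cancels. For
$Q_1$ and $Q_2$ we move the contour back to the real axis and get $O(1)$.
Integrating over $E$, we arrive at
\begin{equation}
\Delta g_w(E)=C+(\rho*\widetilde g)(E)+\frac1{2\pi\hbar}\int w(t)\,
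\ex^{iEt/\hbar}\left[Z_a(t)-Z_a^{cl}(t)\right]\dd t+O(1),
\label{red}
\end{equation}
where
\begin{equation}
Z_a=\Tr[\hat a\,\ex^{-it\hat H_*/\hbar}],\qquad
Z_a^{cl}=\int a\,\ex^{-itH/\hbar}\,\frac{\dd^2q\,\dd^2p}{(2\pi\hbar)^2}.
\end{equation}
Here $a$ is $\Xi_{in}$ times a smooth cut-off in $H$, equal to 1 near $\cal I$
and compactly supported in $H>0$. Inserting this cut-off costs
$O(\hbar^\infty)$.

(iv) We split $w=w_0+w_1$, where $w_1$ vanishes near $t=0$ and $w_0$ is
supported in a small fixed interval containing no period. For the quadratic
approximation of one saddle, the quantum and classical traces of the propagator
are $\ex^{-itE_{bar}/\hbar}$ times
\begin{equation}
Z(t)=\sum_{n\ge0}\frac{\ex^{-i\omega(n+1/2)t}}{2|\sinh(t/2)|}
=\frac1{4i\sin[\omega(t-i0)/2]\,|\sinh(t/2)|},\qquad
Z_0(t)=\frac1{i\omega t|t|}.
\end{equation}

For short times the Weyl symbol of the propagator has, near the support of $a$,
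the WKB form $A\,\ex^{-itH_t/\hbar}$. Here $tH_t$ is the centre generating
function of the flow \cite{ozo}. The symbol equals 1 at $t=0$ and goes into its
complex conjugate under $t\to-t$. Therefore $H_t=H+O(t^2)$ and
$A=1+O(t^2)+O(\hbar t)$. At an equilibrium, $H_t-H$ and its gradient vanish.

Since the saddles are non-degenerate, the equation
${\bf v}\cdot\nabla H_t=-\partial_tH_t$ has a smooth solution ${\bf v}=O(t)$ in
phase space. Its flow differs from the identity by $O(t^2)$ and transforms
$H_t$ into $H$. Up to $O(\hbar^\infty)$ we thus get
\begin{equation}
Z_a-Z_a^{cl}=\int(t^2b_0+\hbar t\,b_1)\,\ex^{-itH/\hbar}\,
\frac{\dd^2q\,\dd^2p}{(2\pi\hbar)^2}.
\end{equation}
The amplitudes $b_j$ have compact support and uniformly bounded derivatives,
and $b_0$ is independent of $\hbar$ at the saddles. For $|t|\le\hbar$ this
expression is $O(1)$. For $|t|\ge\hbar$ we apply the stationary phase method in
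four dimensions with the large parameter $t/\hbar$. Together this gives
\begin{equation}
Z_a-Z_a^{cl}=3\,\ex^{-itE_{bar}/\hbar}\,[Z(t)-Z_0(t)]
+O\!\left(\frac\hbar{\hbar+|t|}\right).
\label{short}
\end{equation}
The coefficient of the exponential, which is independent of $\hbar$, has been
identified by letting $\hbar\to0$ at fixed $t\ne0$. In that limit the saddles
are the only fixed points, and they are non-degenerate. The error in
(\ref{short}) contributes $O(|\ln\hbar|)$ to (\ref{red}).

(v) On the support of $w_1$, stationary phase gives
$Z_a^{cl}=3\ex^{-itE_{bar}/\hbar}Z_0+O(\hbar)$. In $Z_a$ we split $a$ into
three pieces supported close to the saddles and a rest which vanishes near
them. To the rest we apply the microlocal form of Gutzwiller's formula
\cite{crr}. It states that non-degenerate orbits contribute their terms in
(\ref{gutz}), each weighted by the time average of the cut-off along the orbit,
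with a locally uniform error $O(1)$. Only here do we use the assumption
$\Tr{\rm M}_{po}\ne2$.

Near a saddle there are analytic canonical coordinates \cite{moser} in which
\begin{equation}
H-E_{bar}=K(I,J)=\omega I-J+O(I^2+J^2).
\label{nf}
\end{equation}
Here $I$ is the action of a harmonic oscillator and $J=\xi_+\xi_-$. The angle
conjugate to $I$ advances at the rate $\Omega=\partial_IK$, and
$\dot\xi_\pm=\pm\lambda\xi_\pm$ with $\lambda=-\partial_JK$. The $\tau$ orbits
are given by $\xi_\pm=0$. We take the piece $a_s$ of $a$ so narrow that its
support stays in this chart for $|t|\le T_{max}$.

The change of coordinates can be quantized such that Weyl symbols transform
with an error $O(\hbar^2)$ \cite{hs}. Then $\hat H_*-E_{bar}$ becomes
$K(\hat I,\hat J)+O(\hbar^2)$. For bounded times, the two propagators differ by
a pseudodifferential factor with symbol $1+O(\hbar)$. We take the trace over
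the eigenstates of $\hat I$, with eigenvalues $I_n=\hbar(n+\frac12)$. This
averages the amplitude over the oscillator flow and makes it a smooth function
of $I_n$. In the variables $\xi_\pm$, the origin is a non-degenerate fixed
point for $t\ne0$, so that stationary phase yields
\begin{equation}
Z_{a_s}(t)=\sum_{n\ge0}B(t,I_n)\,\ex^{-it[E_{bar}+K(I_n,0)]/\hbar},\qquad
B=\frac{\bar a_s(I)}{2|\sinh(\lambda t/2)|}+O(\hbar).
\end{equation}
Here $\bar a_s$ is the average along $\tau$, and $B$ is smooth in $t$ and $I$,
uniformly in $\hbar$.

We extend $B$ smoothly and with compact support to $I<0$, and $K(I,0)$ to a
function on the real line with slope close to $\omega$. Let $\tilde B(X,I)$ be
$(2\pi)^{-1}\int w_1B\,\ex^{iXt}\dd t$, which decays rapidly in $X$. The
contribution to (\ref{red}) is then
$\hbar^{-1}\sum_{n\ge0}\tilde B(X_n,I_n)$ with
$X_n=[\epsilon-K(I_n,0)]/\hbar$. With $\Theta=1$ for $\epsilon>0$ and
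$\Theta=0$ otherwise, we write
\begin{equation}
\sum_{n\ge0}=\Theta\sum_{n\in\mathbb Z}
+\Big[(1-\Theta)\sum_{n\ge0}-\,\Theta\sum_{n<0}\Big].
\label{sums}
\end{equation}

In the first sum on the right we use Poisson's formula and expand about the
point $I_\tau$ with $K(I_\tau,0)=\epsilon$. With $T_\tau=2\pi/\Omega$ and
$S_\tau=2\pi I_\tau$ we obtain
\begin{equation}
\Theta\,\frac{\bar a_sT_\tau}{\pi\hbar}\sum_{k\ge1}
\frac{w(kT_\tau)}{2\sinh(k\lambda T_\tau/2)}
\cos\left(\frac{kS_\tau}\hbar-k\pi\right)+O(1).
\label{tau}
\end{equation}
This supplies the missing weight of the $\tau$ orbit in (\ref{gutz}).

In the bracket of (\ref{sums}), $\epsilon$ and $-K(I_n,0)$ never have opposite
signs, so that $|X_n|\ge c(1+|n|)$. Replacing $K(I_n,0)$ by $\omega I_n$ shifts
$X_n$ by $O(\hbar(1+n^2))$. Replacing $B$ by $1/|2\sinh(t/2)|$ changes it by
$O(\hbar(1+|n|))$. By the rapid decay of $\tilde B$, both replacements cost
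$O(1)$, uniformly in $\epsilon$. The bracket may thus be evaluated for the
quadratic saddle. Using (\ref{sums}) for that case, where Poisson's formula
gives (\ref{tau}) without error, we find its value at $X=\epsilon/\hbar$:
\begin{equation}
\frac1{2\pi\hbar}\int w_1Z\,\ex^{iXt}\,\dd t
-\frac\Theta{\omega\hbar}\sum_{k\ge1}(-1)^kw(t_k)\,
\frac{\cos(Xt_k)}{\sinh(t_k/2)}.
\label{long}
\end{equation}

It remains to remove the convolution from $\rho*\widetilde g$. The logarithmic
singularity of $F$ at $e=1$ shows that $\hbar^2\widetilde g$ is
$-(\omega/\pi)\,\epsilon\ln|\epsilon|$ plus a $C^1$ function whose second
derivative is $O(1+|\ln|\epsilon||)$. Since $\rho$ is even, the convolution
changes the latter by $O(\hbar^2|\ln\hbar|)$. The Fourier transform of the
former gives
\begin{equation}
\rho*\widetilde g-\widetilde g=\frac3{2\pi\hbar}\int(w-1)\,Z_0\,\ex^{iXt}\,\dd t
+O(|\ln\hbar|).
\label{conv}
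\end{equation}
We insert (\ref{conv}) and the results of steps (iv) and (v) into (\ref{red}).
The time integrals combine to $(3/2\pi\hbar)\int(wZ-Z_0)\,\ex^{iXt}\dd t$. Each
pole of $Z$ at $\pm t_k$ splits into a principal value and a delta function.
The delta functions turn $-\Theta$ in (\ref{long}) into
$\frac12-\Theta=-\frac12{\rm sgn}X$. This gives (\ref{D}) and completes the
proof of (\ref{main}).

We note that $D$ cannot be omitted for any choice of $w$, since it contains the
term $X\ln|X|/\pi\omega$ near $X=0$. This term cancels the singularity of
$\widetilde g$, while the jump of $D$ cancels that of (\ref{gutz}) at the birth
of the $\tau$ orbits. Without $D$, the error for $\epsilon=O(\hbar)$ is as large
as the orbit terms themselves. This is the region of the discrepancy seen in
\cite{bkwf,kwb}, although we have made no numerical comparison.

Near the barrier the assumption on $\Tr{\rm M}_{po}$ holds automatically for
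$T_{max}<4$, which admits the $\tau$ period $t_1\simeq3.63$. Indeed, for
$e\le1$ all periodic orbits lie in the triangle spanned by the saddles. In the
three frames $(x_j,y_j)$ adapted to its symmetry axes we have
$\ddot x_j+(1+2y_j)x_j=0$, with non-negative coefficients whose sum is 3. For
an orbit not confined to an axis, Lyapunov's inequality gives
$T\oint(1+2y_j)\dd t\ge16$, and hence $T\ge4$. On an axis, $V_{yy}\le2$ and
Wirtinger's inequality give $T\ge\sqrt2\pi>4$. Orbits with $T\le T_{max}<4$
must therefore shrink to a saddle as $e\to1$, and by (\ref{nf}) they are the
hyperbolic $\tau$ orbits. For larger $T_{max}$ the assumption has to be checked
on the orbits. Where it fails, only the terms of the degenerate orbits in
(\ref{gutz}) are affected.

We now turn to the long orbits which accumulate at the barrier. The libration A
along the $y$ axis bifurcates at energies $e_n\to1$, giving birth to orbits
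called R$_n$ or L$_n$ \cite{mb}. The R orbits have $\Tr{\rm M}<2$ and the L
orbits have $\Tr{\rm M}>2$. In \cite{bkwf} the linear law
$\Tr{\rm M}\sim2\mp d\,(e-e_n)/(1-e_n)$ was postulated for $e\to1$ and
$n\to\infty$, with the numerical value $d\simeq6.183$; perturbation theory gave
5.069. Fedotkin, Magner and Brack \cite{fmb} derived this law by an asymptotic
calculation, up to terms of relative order $\sqrt{1-e_n}$, and found
\begin{equation}
d=4\sqrt3\,b=6.18199\dots,\qquad
b=\frac{\cosh(\pi\sqrt{47}/2)}{\sinh(2\pi\sqrt3)}.
\label{d}
\end{equation}
Our result is the following. {\it There is an $e_{max}>1$ such that, for all
large $n$, the orbits born at $e_n$ exist for $e_n<e\le e_{max}$ and satisfy}
\begin{equation}
\Tr{\rm M}_{{\rm R}_n,{\rm L}_n}(e)=2\mp d\,\frac{e-e_n}{(1-e_n)^{\nu(e)}}
\left[1+O\big(|e-1|+n(1-e_n)\big)\right],
\label{fan}
\end{equation}
{\it uniformly in $n$ and $e$, where}
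\begin{equation}
\nu(e)=\frac{\chi_\tau(e)}{\chi_\tau(1)}
=1+\frac7{156}\,(e-1)+O\big((e-1)^2\big).
\label{nu}
\end{equation}
Here $\chi_\tau=2\pi\lambda/\Omega$ is the Lyapunov exponent per period of the
$\tau$ orbit, continued analytically to $e\le1$ by means of (\ref{nf}).

To obtain the expansion (\ref{nu}) we put $y=1+v$, so that $\ddot x+3x=-2xv$
and $\ddot v-v=v^2-x^2$. To second order in its amplitude $x_0$, the $\tau$
orbit is
\[
x=x_0\cos\Omega t,\qquad
v=x_0^2\left(\tfrac12+\tfrac1{26}\cos2\Omega t\right),\qquad
\Omega^2=3+\tfrac{27}{26}x_0^2,\qquad e-1=9x_0^2 .
\]
A variation $\delta v\simeq\ex^{\lambda t}$ drives
$\delta x\simeq-2x_0\ex^{\lambda t}\,\re[\ex^{i\Omega t}/(1+2i\omega)]$.
Averaging $\delta\ddot v=(1+2v)\delta v-2x\,\delta x$ over one period gives
$\lambda^2=1+\frac{15}{13}x_0^2$. Hence $\nu=1+\frac{21}{52}x_0^2$ to this
order, which is (\ref{nu}).

For (\ref{fan}) we use the return map near the homoclinic loop
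$y=1-\frac32\cosh^{-2}(t/2)$, $x=0$, a construction due to \cite{loop}. The
coordinates in (\ref{nf}) can be chosen such that the reflection $x\to-x$
shifts the oscillator angle $\varphi$ by $\pi$, because every step of the
normalization respects this symmetry. The loop leaves the saddle through a
section $\xi_+=\xi_0$ and returns through $\xi_-=\xi_0$, with a small fixed
$\xi_0>0$.

At fixed $\epsilon$, the map along the loop between these sections is area
preserving. It is analytic and odd in the Cartesian oscillator variables, and
hence has the form
\begin{equation}
(I,\varphi)\to(IP,\ \varphi+\beta).
\label{glob}
\end{equation}
The functions $P$ and $\beta$ are analytic in $(I,\varphi,\epsilon)$, also at
$I=0$, and have period $\pi$ in $\varphi$. The subsequent passage by the saddle
conserves $I$ and $J>0$ and takes the time $\lambda^{-1}\ln(\xi_0^2/J)$. It
adds to $\varphi$ the angle
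\begin{equation}
\Psi=\kappa\ln(\xi_0^2/J),\qquad
\kappa=\Omega/\lambda=(\partial J/\partial I)_\epsilon .
\end{equation}

At $I=\epsilon=0$ the map (\ref{glob}) is, up to rotations, the transfer matrix
of the variational equation $\ddot x+[3-3\cosh^{-2}(t/2)]x=0$. This is the
Schr\"odinger equation of a barrier with transmission probability $1/(1+b^2)$
\cite{ll}, with $b$ given in (\ref{d}). Therefore
\begin{equation}
P(0,\varphi,0)=1+2b^2+2b\sqrt{1+b^2}\,\cos(2\varphi-\varphi_0)
\end{equation}
with a constant $\varphi_0$. The equation $P=1$ has two simple roots modulo
$\pi$, at which $\partial_\varphi P=\pm4b$. They continue analytically to small
$I$ and $\epsilon$. Let $\beta_\pm(I,\epsilon)$ be the values of $\beta$ at
these roots. The fixed points of the return map with $I>0$ are then given by
\begin{equation}
\kappa(I,J)\ln(\xi_0^2/J)=2\pi k-\beta_\pm\big(I,K(I,J)\big),\qquad k\in\mathbb N .
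\label{fix}
\end{equation}

For large $k$, the exponentiated form of (\ref{fix}) is a contraction in $J$,
uniformly on a fixed interval $0\le I\le I_0$. It has a unique small solution
$J(I)$, which is exponentially small in $k$ and obeys $J'=O(kJ)$. The energy
$K(I,J(I))$ increases strictly with $I$ and exceeds a fixed positive value at
$I_0$. This proves the existence statement.

At $I=0$, (\ref{fix}) says exactly that the stability matrix of A has the
eigenvalue 1. So these branches start at the $e_n$, and they account for all
$e_n$ close to 1. The two signs alternate, because $\beta_+=\beta_-$ modulo
$2\pi$ would make the transfer matrix a rotation. With $J_0=J(0)$ we have
$1-e_n=6J_0[1+O(J_0)]$ and $n=2k+O(1)$.

Comparing (\ref{fix}) at $I$ and at 0 gives
\begin{equation}
\ln J=\frac{\omega}{\kappa(I,0)}\,\ln J_0+O(I+kJ+kJ_0).
\end{equation}
By (\ref{nu}) the factor $\omega/\kappa(I,0)$ is at least 1, so that
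$J=O(J_0)$. This factor differs from $\nu(e)$ by $O(J)$. Up to relative errors
$O(I+kJ_0)$ we thus have
\begin{equation}
6J=(1-e_n)^{\nu(e)},\qquad 6\omega I=e-e_n .
\label{IJ}
\end{equation}

At $P=1$, area preservation gives $\partial_\varphi\beta=O(I)$. Moreover,
$\partial_I\Psi=-\kappa^2/J+O(k)$ at fixed $\epsilon$. The trace of the
linearized return map therefore obeys
\begin{equation}
\Tr{\rm M}-2=I\partial_IP+\partial_\varphi\beta
+I\,\partial_\varphi P\,\partial_I\Psi
=\mp4b\,\omega^2\,\frac IJ\,[1+O(I+kJ_0)] .
\end{equation}
Inserting (\ref{IJ}) proves (\ref{fan}).

For $e\le1$, (\ref{fan}) proves the linear law and reduces its relative error
from the order $\sqrt{1-e_n}$ to $O(n(1-e_n))$. Above the barrier it corrects
that law. Since $-\ln(1-e_n)=\pi n/\sqrt3+O(1)$, the true value of
$\Tr{\rm M}-2$ exceeds the linear one, for $e\to1$ and $n\to\infty$, by the
factor
\[
\exp\left\{\frac{7\pi}{156\sqrt3}\,n(e-1)\,[1+o(1)]+o(1)\right\}.
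\]
The linear fans of \cite{bkwf} are thus asymptotically exact if and only if
$n(e-1)\to0$. The small coefficient $7\pi/(156\sqrt3)\simeq0.081$ is consistent
with the nearly straight curves found there for $n\le10$ and $e\le1.02$.

\begin{thebibliography}{99}

\bibitem{hh} M. H\'enon and C. Heiles, Astron.\ J. {\bf 69} (1964) 73.

\bibitem{bkwf} M. Brack, J. Kaidel, P. Winkler and S. N. Fedotkin,
arXiv:nlin/0511005.

\bibitem{kwb} J. Kaidel, P. Winkler and M. Brack, Phys.\ Rev.\ E {\bf 70}
(2004) 066208.

\bibitem{gutz} M. C. Gutzwiller, J. Math.\ Phys.\ {\bf 12} (1971) 343.

\bibitem{below} J. Kaidel and M. Brack, Phys.\ Rev.\ E {\bf 70} (2004) 016206;\\
M. V. Koliesnik, Ya.\ D. Krivenko-Emetov, A. G. Magner, K. Arita and M. Brack,
arXiv:1411.2403;\\ H. Yan and M. Robnik, arXiv:2401.05188.

\bibitem{crr} T. Paul and A. Uribe, J. Funct.\ Anal.\ {\bf 132} (1995) 192;\\
M. Combescure, J. Ralston and D. Robert, Commun.\ Math.\ Phys.\ {\bf 202}
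(1999) 463.

\bibitem{crit} R. Brummelhuis, T. Paul and A. Uribe, Duke Math.\ J. {\bf 78}
(1995) 477;\\ D. Khuat-Duy, J. Funct.\ Anal.\ {\bf 146} (1997) 299;\\
B. Camus, arXiv:math/0603456.

\bibitem{res} J. Sj\"ostrand in: {\it Microlocal Analysis and Spectral Theory},
ed.\ L. Rodino (Kluwer, Dordrecht, 1997) p.\ 377;\\
V. Bruneau and V. Petkov, Duke Math.\ J. {\bf 116} (2003) 389.

\bibitem{cal} E. Caliceti, S. Graffi and M. Maioli, Commun.\ Math.\ Phys.\
{\bf 75} (1980) 51;\\ E. Caliceti, {\it Spectral theory and distributional
Borel summability for the quantum H\'enon-Heiles model}, mp\_arc 05-160 (2005).

\bibitem{fmb} S. N. Fedotkin, A. G. Magner and M. Brack, Phys.\ Rev.\ E
{\bf 77} (2008) 066219; arXiv:0804.0118.

\bibitem{zw} M. Zworski: {\it Semiclassical Analysis} (AMS, Providence, 2012).

\bibitem{hun} W. Hunziker, Ann.\ Inst.\ H. Poincar\'e A {\bf 45} (1986) 339.

\bibitem{dv} K. Datchev and A. Vasy, Int.\ Math.\ Res.\ Not.\ (2012) 5409.

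\bibitem{dz} S. Dyatlov and M. Zworski: {\it Mathematical Theory of Scattering
Resonances} (AMS, Providence, 2019).

\bibitem{ozo} A. M. Ozorio de Almeida, Phys.\ Rep.\ {\bf 295} (1998) 265.

\bibitem{moser} J. Moser, Commun.\ Pure Appl.\ Math.\ {\bf 11} (1958) 257;\\
H. R\"ussmann, Math.\ Ann.\ {\bf 154} (1964) 285;\\
A. Giorgilli, Discrete Contin.\ Dyn.\ Syst.\ {\bf 7} (2001) 855.

\bibitem{hs} M. Hitrik and J. Sj\"ostrand, Ann.\ Henri Poincar\'e {\bf 5}
(2004) 1.

\bibitem{mb} M. Brack, Found.\ Phys.\ {\bf 31} (2001) 209.

\bibitem{loop} L. M. Lerman, Selecta Math.\ Sov.\ {\bf 10} (1991) 297;\\
A. Mielke, P. Holmes and O. O'Reilly, J. Dyn.\ Diff.\ Eq.\ {\bf 4} (1992) 95;\\
C. Grotta Ragazzo, Commun.\ Pure Appl.\ Math.\ {\bf 50} (1997) 105.

\bibitem{ll} L. D. Landau and E. M. Lifshitz: {\it Quantum Mechanics}
(3rd edition, Pergamon, Oxford, 1977), \S25, Problem 4.

\end{thebibliography}
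\end{document}
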